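\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\H}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\mathrm{d}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\He}{\mathsf{H}}
\newcommand{\Wick}[1]{{:}#1{:}}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{Harnack inequality and uniform ergodicity of the Anderson $P(\Phi)_2$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stochastic quantization equation driven by the Anderson Hamiltonian on a closed surface, with a defocusing polynomial nonlinearity of degree $2m-1\ge3$. Eulry and Mouzard proved exponential convergence in total variation for the cubic equation on the torus. We prove that, for almost every environment, the laws of any two solutions at time $t\le1$ are comparable up to a factor $\exp(Ct^{-m/(m-1)})$, with $C$ independent of the two initial data. As a consequence, the density of the solution with respect to the invariant measure converges to one uniformly and exponentially fast. Vector-valued equations with a monotone leading term are included, with or without a gradient structure.

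In the gradient case, we show that the exponent $m/(m-1)$ is optimal and that the Gibbs measure satisfies a logarithmic Sobolev inequality. No correlation inequality is used, and all the results also hold for the usual $P(\Phi)_2$ and $O(n)$ models in finite volume.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed connected Riemannian surface $\CS$. This paper is about the stochastic quantization equation
\begin{equation}\label{SQE}
\partial_tu+\H u+\Wick{F(u)}=\sqrt2\,\zeta
\end{equation}
on $\CS$, where
\[
\H=-\Delta+\xi
\]
is the Anderson Hamiltonian. The environment $\xi$ is white in space, and the forcing $\zeta$ is white in spacetime and independent of $\xi$. The unknown has $n\ge1$ components, and $F:\R^n\to\R^n$ is a polynomial map of degree $2m-1\ge3$ whose homogeneous part $F_*$ of top degree satisfies
\begin{equation}\label{Monotone}
DF_*(y)h\cdot h\ge a|y|^{2m-2}|h|^2,\qquad y,h\in\R^n,
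\end{equation}
for some $a>0$. For $n=1$, this only says that the leading coefficient is positive. For $n\ge2$, examples are the $O(n)$ nonlinearity $|y|^{2m-2}y$ and the non-gradient nonlinearity $(1+i\alpha)|y|^2y$ on $\mathbb C$ with $|\alpha|<\sqrt3$. As in \cite{EMR24}, a constant is added to $\H$ to make it positive. It can be compensated in $F$, whose lower order terms are arbitrary. We freeze the environment and write $P_t$ for the transition semigroup on the Hölder space $\CC^{-\eps}$. For $F(u)=u^3$ on the flat torus, Eulry and Mouzard \cite{EM25} proved that the solution is global and converges exponentially fast in total variation to a unique invariant measure, uniformly in the initial data. We show that the initial data is forgotten in a much stronger sense, and after an arbitrarily short time.

\medskip

Without environment, strong solutions go back to Da Prato and Debussche \cite{DD03}, and global bounds to Mourrat and Weber \cite{MW17}. Tsatsoulis and Weber \cite{TW18} proved exponential mixing in total variation on the torus. With the Anderson Hamiltonian, Eulry, Mouzard and Robert \cite{EMR24} constructed the Gibbs measure and proved its invariance for scalar polynomials on surfaces. Chen and Yang \cite{CY26} have since obtained well-posedness and invariant measures on metric measure spaces from heat kernel bounds. Regarding functional inequalities, Bauerschmidt and Dagallier \cite{BD24} proved the logarithmic Sobolev inequality for the scalar $\Phi^4_2$ and $\Phi^4_3$ measures. Their proof uses a correlation inequality for ferromagnets, which does not cover arbitrary polynomials or vector fields. See \cite{ABBD26,R26} for the sinh-Gordon and sine-Gordon models.

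Stronger smoothing properties are known for equations that need no renormalization. For the diffusion on $\R^d$ with invariant density proportional to $e^{-|x|^{2m}}$, Kavian, Kerkyacharian and Roynette \cite{KKR93} bounded the transition density by $\exp(Ct^{-m/(m-1)})$. For SPDEs with a strongly dissipative drift, ultracontractivity follows from Wang's dimension-free Harnack inequality \cite{W97}, see \cite{W07,L09,DRW09}. That inequality is proved with the coupling by change of measure of Arnaudon, Thalmaier and Wang \cite{ATW06} and relies on a deterministic one-sided Lipschitz bound on the drift, which Wick renormalization destroys. Bailleul \cite{B23} used such a coupling for the $\Phi^4_3$ equation. He controls its probability of success uniformly in the initial data, and derives uniqueness of the invariant measure and a Harnack-type inequality implying the strong Feller property. For the quartic model, the linearized flow is estimated by stopping time arguments in \cite{KT25,DHYZ25}. Closer to our approach, Duch and Gubinelli \cite{DG26} and Barashkov, Di Gesù and Laarne \cite{BDL26} obtain exponential moments for the bottom of the spectrum of the linearized operator.

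\medskip

Set $\beta=\frac m{m-1}$, so that $\beta=2$ for the cubic equation. Our main result, Theorem \ref{Thm:Harnack}, is the Harnack inequality
\begin{equation}\label{IntroHarnack}
\sup_{u_0\in\CC^{-\eps}}P_t\varphi(u_0)\le e^{C_*t^{-\beta}}\inf_{u_0\in\CC^{-\eps}}P_t\varphi(u_0)
\end{equation}
for all $t\in(0,1]$ and all bounded Borel functions $\varphi\ge0$. We deduce in Corollary \ref{Cor:Mixing} that the unique invariant measure $\mu$ satisfies
\begin{align*}
e^{-C_*t^{-\beta}}\mu(A)\le P_t(u_0,A)&\le e^{C_*t^{-\beta}}\mu(A)&&\text{for }0<t\le1,\\
|P_t(u_0,A)-\mu(A)|&\le Ce^{-\gamma t}\mu(A)&&\text{for }t\ge1,
\end{align*}
for every $u_0$ and every Borel set $A$. The main result of \cite{EM25} is the last bound without the factor $\mu(A)$, in the scalar cubic case on the torus. With this factor, the relative error is controlled on every event, however rare. When $F$ is a gradient, in particular when $n=1$, Theorem \ref{Thm:Optimal} shows that $\beta$ cannot be lowered and Theorem \ref{Thm:LSI} gives the logarithmic Sobolev inequality
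\[
\Ent_\mu(\varphi^2)\le C\int\|\nabla\varphi\|_{L^2}^2\,\de\mu .
\]
To our knowledge, \eqref{IntroHarnack} is new even for the usual $\Phi^4_2$ equation on the torus, and so is the logarithmic Sobolev inequality for general $P(\Phi)_2$ and $O(n)$ measures at arbitrary coupling. Our constants depend on the surface and on the environment. In contrast with the high temperature results of \cite{BD24,DHYZ25,DG26}, we claim no uniformity in the volume.

The main step is Proposition \ref{Prop:Monotone}. It says that the renormalized drift is strongly dissipative, up to a random one-sided Lipschitz constant which grows only like a power of the \emph{logarithm} of the size of the noise. This is the argument by which Nelson \cite{N66} bounded the interaction from below, applied to the increments of the drift. Every power of this constant has exponential moments. We can therefore force two solutions to meet almost surely at a given time, with a Girsanov density bounded in $L^2$ uniformly in the initial data. An iteration turns the resulting inequality of Wang type into \eqref{IntroHarnack}. The environment enters only through the ground state of $\H$, which conjugates $\H$ to an operator in divergence form. This replaces the paracontrolled estimates of \cite{EM25}, and no result of that paper is used.

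\medskip

Section \ref{Sec:Noise} constructs the Wick powers with a rate of convergence. Section \ref{Sec:WP} proves global well-posedness with a bound independent of the initial data. The Harnack inequality is proved in Section \ref{Sec:Harnack}. Section \ref{Sec:Ergodicity} contains its consequences and the optimality of the exponent. Two appendices collect what we need on $\H$ and on Besov spaces.

\section{Wick powers and estimates on the noise}\label{Sec:Noise}

All we use about the environment is that $\H$ is the self-adjoint operator on $L^2(\CS)$ associated with the closed form
\begin{equation}\label{Form}
\CE(\psi f)=\int_\CS\psi^2\big(|\nabla f|^2+\lambda_0|f|^2\big)\de x,\qquad f\in H^1,
\end{equation}
where $\lambda_0>0$ and $\psi$ is positive, normalized in $L^2$ and $\alpha$-Hölder for every $\alpha<1$. This holds for almost every $\xi$ by Proposition \ref{Prop:GroundState}, and for $-\Delta+\lambda_0$ with $\psi$ constant. The operator acts componentwise. We write $K_t$ for its heat kernel, $(\lambda_i,e_i)_{i\ge0}$ for its eigenvalues and normalized eigenfunctions, with $e_0=\psi$, and $\Pi_N$ for the projection on $e_0,\dots,e_N$. The Riemannian distance is written $|x-y|$ and the norm of $\CC^\alpha$ is written $\|\cdot\|_\alpha$, see Appendix \ref{App:Besov}.

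Fix $0<\eps<\frac1{2m-1}$. Choose an even integer $p>\max(4m,2/\eps)$ so large that
\begin{equation}\label{Parameters}
r=p+2m-2,\qquad q=2r,\qquad\kappa=\frac1q,\qquad\vartheta=1-\kappa-(2m-1)\eps
\end{equation}
satisfy $\vartheta>0$ and $\kappa<\min\big(\frac\eps2,\frac1{4m^2}\big)$. Constants may depend on $\CS,\psi,\lambda_0,F$ and these parameters, but never on the initial data or on $\zeta$. Expectations are taken over $\zeta$ only.

We write $\zeta=\dot W$ with $W$ a two-sided cylindrical Wiener process on $L^2(\CS,\R^n)$, and $\mathcal F_t$ for the completed $\sigma$-field of its increments before time $t$. Set
\[
Z(t)=\sqrt2\int_{-\infty}^te^{-(t-s)\H}\de W_s,\qquad z(t)=Z(t)-e^{-t\H}Z(0)=\sqrt2\int_0^te^{-(t-s)\H}\de W_s .
\]
The law of $Z(t)$ is the Anderson free field $\mu^\H$. For $j\ge1$ and $b\ge0$, let
\[
E_j=e^{-2^{-j}\H},\qquad G_b(x,y)=\int_b^\infty K_s(x,y)\de s,\qquad c_j(x)=G_{2^{1-j}}(x,x).
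\]
Each component of $E_jZ(t,x)$ has variance $c_j(x)$, and $0\le c_j\lesssim j$ by Lemma \ref{Lem:Schauder}. For a polynomial $Q$ on $\R^n$, write $Q^{[c]}=e^{-\frac c2\Delta_{\R^n}}Q$. The monomial $y^k$, with $k$ a multi-index, gives the Hermite polynomial $\He_k(y,c)$, and Taylor's formula gives
\begin{equation}\label{Taylor}
Q^{[c]}(y+v)=\sum_k\frac1{k!}\partial^kQ(v)\He_k(y,c).
\end{equation}
For $u\in\CC^{-\eps}$, we define
\[
\Wick{Q(u)}=\lim_{j\to\infty}Q^{[c_j]}(E_ju)
\]
whenever the limit exists as a distribution. We say that $u$ \emph{has Wick powers in $\CC^{-\sigma}$} if the limits $\Wick{u^k}$ exist in $\CC^{-\sigma}$ for all $|k|\le2m$.

\begin{lem}\label{Lem:Binomial}
Let $0<\sigma<\alpha<1$. If $u$ has Wick powers in $\CC^{-\sigma}$ and $v\in\CC^\alpha$, then $u+v$ has Wick powers in $\CC^{-\sigma}$ and
\[
\Wick{Q(u+v)}=\sum_k\frac1{k!}\partial^kQ(v)\Wick{u^k}
\]
for every $Q$ of degree at most $2m$.
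\end{lem}

\begin{proof}
By Lemma \ref{Lem:Schauder}, $E_jv\to v$ in $\CC^{\alpha'}$ for $\sigma<\alpha'<\alpha$. Pass to the limit in \eqref{Taylor} with the product estimate of Lemma \ref{Lem:Besov}.
\end{proof}

The next proposition is the usual construction of Wick powers. We keep track of the rate of convergence, which is essential in Section \ref{Sec:Harnack}.

\begin{prop}\label{Prop:Noise}
Let $\sigma\in(0,1)$. For each $t$, almost surely $Z(t)$ has Wick powers in $\CC^{-\sigma}$, and
\[
\Xi_\sigma(t)=e+\sum_{1\le|k|\le2m}\Big(\|\Wick{Z(t)^k}\|_{-\sigma}+\sup_{j\ge1}2^{\sigma j/32}\big\|\Wick{Z(t)^k}-\He_k(E_jZ(t),c_j)\big\|_{-\sigma}\Big)
\]
satisfies $\|\Xi_\sigma(t)\|_{L^\ell(\Omega)}\lesssim\ell^m$ uniformly in $t$ and $\ell\ge1$. Moreover $Z$ has continuous paths in $\CC^{-\sigma}$, and $z(t)\to0$ in probability in $\CC^{-\sigma}$ as $t\to0$.
\end{prop}

\begin{proof}
Set $\theta=\sigma/8$. Let $Y$ be a random field in a Wiener chaos of order at most $2m$ whose covariance is bounded by $M^2|x-y|^{-3\theta}$. The kernel of $(1-\Delta)^{-\sigma/4}$ is $O(|x-y|^{\sigma/2-2})$ and $3\theta<\sigma/2$, so $\E|(1-\Delta)^{-\sigma/4}Y(x)|^2\lesssim M^2$ uniformly in $x$. Hypercontractivity, Minkowski's inequality and the embedding $W^{-\sigma/2,8/\sigma}\subset\CC^{-\sigma}$ give
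\begin{equation}\label{Criterion}
\big\|\|Y\|_{-\sigma}\big\|_{L^\ell(\Omega)}\lesssim\ell^mM .
\end{equation}
The kernel bounds of Lemma \ref{Lem:Schauder} give, for $b\in[0,1]$,
\[
0\le G_b\le G_0\lesssim|x-y|^{-\frac\theta{2m}},\qquad G_0-G_b\lesssim\int_0^b\frac1s\Big(\frac s{|x-y|^2}\Big)^\theta\de s\lesssim b^\theta|x-y|^{-2\theta}.
\]
The fields $Y_j=\He_k(E_jZ(t),c_j)$ satisfy $\E[Y_j(x)Y_{j'}(y)]=k!\,G_{2^{-j}+2^{-j'}}(x,y)^{|k|}$. Hence \eqref{Criterion} applies to $Y_1$ with $M\lesssim1$ and to $Y_{j+1}-Y_j$ with $M\lesssim2^{-j\theta/2}=2^{-\sigma j/16}$. Summing over $j$ proves the convergence and the bound on $\Xi_\sigma$. Finally, $Z(t)-Z(s)$ has covariance $2(G_0-G_{|t-s|})$ and $z(t)$ has covariance $G_0-G_{2t}$. The last claims follow from \eqref{Criterion} and Kolmogorov's criterion.
\end{proof}

From now on $\Xi=\Xi_\kappa$, $\eta=\kappa/32$ and $\overline\Xi=\|\Xi\|_{L^q(0,1)}$. By Minkowski's inequality, $\overline\Xi$ obeys the same moment bounds as $\Xi(0)$. Thus $\exp(c\,\overline\Xi^{1/m})$ and $\exp(c\,\Xi(0)^{1/m})$ are integrable for some $c>0$, and
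\begin{equation}\label{LogMoments}
\E\exp\big(A\log^b\overline\Xi\big)+\E\exp\big(A\log^b\Xi(0)\big)<\infty\qquad\text{for all }A,b>0 .
\end{equation}
We call a path in $C((0,\infty),\CC^{-\eps})$ \emph{admissible} if it has Wick powers in $\CC^{-\kappa}$ at almost every time and these belong to $L^q_{\rm loc}([0,\infty),\CC^{-\kappa})$.

\begin{lem}\label{Lem:Admissible}
Almost surely, $Z$ and $z$ are admissible.
\end{lem}

\begin{proof}
For $Z$, use Proposition \ref{Prop:Noise} and Fubini's theorem. For $z$, take $\sigma<\kappa$ with $6m\sigma q<1$. Lemma \ref{Lem:Binomial} and the bound $\|e^{-t\H}Z(0)\|_{2\sigma}\lesssim t^{-3\sigma/2}\|Z(0)\|_{-\sigma}$ give
\[
\|\Wick{z(t)^k}\|_{-\sigma}\lesssim(1+t^{-3m\sigma})\,\Xi_\sigma(0)^{2m}\,\Xi_\sigma(t).
\]
The two factors that depend on $t$ are in $L^{2q}_{\rm loc}$.
\end{proof}

\section{Well-posedness theory}\label{Sec:WP}

Following Da Prato and Debussche \cite{DD03}, we subtract the linear solution from $u$. By Lemma \ref{Lem:Binomial}, the remainder solves an equation of the form
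\begin{equation}\label{Model}
\partial_tv+\H v+\f(v,\y)=0,\qquad v(0)=v_0,\qquad\f(v,\y)=F_*(v)+\sum_{|k|\le2m-2}y_kv^k,
\end{equation}
with $\R^n$-valued coefficients $y_k\in L^q_{\rm loc}([0,\infty),\CC^{-\kappa})$. We first study \eqref{Model} for deterministic data. Set $|\y(t)|=1+\sum_k\|y_k(t)\|_{-\kappa}$ and let $\|\y\|\ge1$ be the norm of this function in $L^q(0,1)$. Solutions are mild solutions in the space
\[
X_T=\Big\{v\in C((0,T],\CC^\eps)\ ;\ \|v\|_{X_T}=\sup_{0<t\le T}t^\eps\|v(t)\|_\eps<\infty\Big\}.
\]

\subsection{Local theory}

The second part of the following statement is only needed in Section \ref{Sec:Ergodicity}.

\begin{prop}\label{Prop:Local}
There are constants $c,C>0$ such that the following holds.
\begin{enumerate}
\item[(i)] Let $v_0\in\CC^{-\eps}$ and $\tau=c\big((1+\|v_0\|_{-\eps})^{2m-2}\|\y\|\big)^{-1/\vartheta}$. Equation \eqref{Model} has a solution with $\|v\|_{X_\tau}\le C(1+\|v_0\|_{-\eps})$, which is locally Lipschitz in $(v_0,\y)$. For every $T$, there is at most one solution in $X_T$.
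\item[(ii)] Let $R\ge1$, $\|v_0\|_\eps\le R$ and $t\le1$. If $\omega=tR^{2m-2}+t^{1-\kappa-\eps}R^{2m-3}\|\y\|\le c$, then the solution exists on $(0,t]$ and $\|v(t)-e^{-t\H}v_0\|_\eps\le C\omega R$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Gamma(v)(t)=e^{-t\H}v_0-\int_0^te^{-(t-s)\H}\f(v,\y)(s)\de s$. Lemma \ref{Lem:Schauder} gives $\|e^{-t\H}g\|_\eps\lesssim t^{-\eps}\|g\|_{-\eps}$. Since $\vartheta>0$, Hölder's inequality gives
\[
t^\eps\int_0^t(t-s)^{-\eps}s^{-(2m-1)\eps}|\y(s)|\de s\lesssim t^\vartheta\|\y\|
\]
for $t\le1$. With the product estimate, we get for $T\le1$, $R\ge1$ and $v,v'$ in the ball of radius $R$ of $X_T$
\begin{align*}
\|\Gamma(v)\|_{X_T}&\lesssim\|v_0\|_{-\eps}+T^\vartheta R^{2m-1}\|\y\|,\\
\|\Gamma(v)-\Gamma(v')\|_{X_T}&\lesssim T^\vartheta R^{2m-2}\|\y\|\,\|v-v'\|_{X_T}.
\end{align*}
The map $\Gamma$ is affine in $(v_0,\y)$ with the same bounds, so the contraction principle gives existence and Lipschitz dependence. The second estimate gives uniqueness on a short interval, and on $(0,T]$ by restarting.

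For (ii), work with the norm $\sup_{s\le t}\|\cdot\|_\eps$ in the ball of radius $R$ around $s\mapsto e^{-s\H}v_0$. The semigroup is bounded on $\CC^\eps$, so the term $F_*(v)$ contributes $O(tR^{2m-1})$ to $\Gamma(v)$. The other terms contribute $O(t^{1-\kappa-\eps}R^{2m-2}\|\y\|)$. In the same way, the Lipschitz constant of $\Gamma$ is $O(\omega)$. For $\omega$ small there is a fixed point in this ball, and it belongs to $X_t$.
\end{proof}

\subsection{A priori estimate}

We use the $L^p$ estimates of \cite{MW17,TW18}, written for $f=v/\psi$. In this variable, \eqref{Form} allows us to integrate by parts.

\begin{lem}\label{Lem:Energy}
Let $v\in C([t_0,t_1],\CC^\eps)$ be a mild solution of $\partial_tv+\H v+g=0$ with $g\in L^2([t_0,t_1],\CC^{-\kappa})$. Then $f=v/\psi$ belongs to $L^2([t_0,t_1],H^1)$. For every even integer $\ell\ge2$, the function $\int\psi^2|f|^\ell$ is absolutely continuous in time and
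\[
\frac1\ell\frac\de{\de t}\int\psi^2|f|^\ell+\int\psi^2|f|^{\ell-2}\big(|\nabla f|^2+\lambda_0|f|^2\big)+\big\langle\psi g,|f|^{\ell-2}f\big\rangle\le0 .
\]
\end{lem}

\begin{proof}
Since $\psi g\in L^2H^{-1}$, the equation $\psi^2\partial_tf-\operatorname{div}(\psi^2\nabla f)+\lambda_0\psi^2f+\psi g=0$ with data $f(t_0)$ has a variational solution, with $f\in L^2H^1$ and $\psi^2\partial_tf\in L^2H^{-1}$. It equals $v/\psi$, because the coordinates on the eigenbasis solve the same ordinary differential equations. The mollifications of $f$ in time converge locally uniformly and in $L^2_{\rm loc}H^1$, which justifies testing against $|f|^{\ell-2}f$. Finally $\nabla f\cdot\nabla(|f|^{\ell-2}f)\ge|f|^{\ell-2}|\nabla f|^2$.
\end{proof}

\begin{lem}\label{Lem:ODE}
Let $Y\ge0$ be locally absolutely continuous on $(0,T]$ with $\dot Y\le-cY^{1+b}+g$, where $b,c>0$ and $g\ge0$ is integrable. Then $Y(t)\le(bct)^{-1/b}+\int_0^tg$.
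\end{lem}

\begin{proof}
The function $\tilde Y=Y-\int_0^\cdot g$ is nonincreasing. If $\tilde Y(t)>0$, then $(\tilde Y^{-b})'\ge bc$ on $(0,t]$.
\end{proof}

\begin{prop}\label{Prop:Global}
For every $v_0\in\CC^{-\eps}$, the solution of \eqref{Model} is global and depends continuously on $(v_0,\y)$ in each $X_T$. There are constants $B,C$ such that
\[
\|v(t)\|_\eps\le C\big(t^{-1}+\|\y\|\big)^B,\qquad0<t\le1 .
\]
\end{prop}

\begin{proof}
Consider the maximal solution. Set $f=v/\psi$ and
\[
A=1+\int|f|^{p-2}|\nabla f|^2+\int|f|^r .
\]
By \eqref{Monotone} and Euler's identity, $F_*(y)\cdot y\ge\frac a{2m-1}|y|^{2m}$. Lemma \ref{Lem:Energy} therefore gives
\[
\frac1p\frac\de{\de t}\int\psi^2|f|^p+c(A-1)\le\sum_{|k|\le2m-2}\big|\langle\psi^{1+|k|}y_k,\phi_k\rangle\big|,\qquad\phi_k=f^k|f|^{p-2}f .
\]
The function $\phi_k$ is homogeneous in $f$ of degree $d=|k|+p-1\le r-1$, hence $\|\phi_k\|_{L^1}\lesssim A^{1-1/r}$. Since $0\le d-\frac p2\le p$, the embedding $H^1\subset L^4$ applied to $|f|^{p/2}$ gives
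\[
\|\nabla\phi_k\|_{L^1}\lesssim\big\||f|^{\frac p2-1}\nabla f\big\|_{L^2}\big\|1+|f|^p\big\|_{L^2}\lesssim A^{3/2}.
\]
The duality estimate of Lemma \ref{Lem:Besov} and $\kappa=\frac1{2r}$ yield
\[
\big|\langle\psi^{1+|k|}y_k,\phi_k\rangle\big|\lesssim|\y|A^{(1-\kappa)(1-\frac1r)+\frac{3\kappa}2}\le|\y|A^{1-\frac1{2r}} .
\]
By the inequalities of Young and Jensen, $Y=\int\psi^2|f|^p$ satisfies $\dot Y\le-cY^{r/p}+C|\y|^q$. Lemma \ref{Lem:ODE} and $L^p\subset\CC^{-\eps}$ give
\[
\|v(t)\|_{-\eps}\lesssim t^{-\frac1{2m-2}}+\|\y\|^{q/p}
\]
for $t\le1$ in the interval of existence. By Proposition \ref{Prop:Local}, the solution extends past time $1$, and then to all times. Continuity in the data follows by applying the local Lipschitz bound on finitely many overlapping intervals.

Now fix $t\le1$. The existence time of Proposition \ref{Prop:Local} for the data $v(s)$, with $s\in[\frac t2,t]$ and the coefficients set to zero after time $1$, is at least $\tau=c(t^{-1}+\|\y\|)^{-B'}$ for some $B'\ge1$. We may assume $\tau\le\frac t2$. Restarting at $t-\tau$ gives $\|v(t)\|_\eps\lesssim\tau^{-\eps}(1+\|v(t-\tau)\|_{-\eps})$, which is the claim.
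\end{proof}

\subsection{The transition semigroup}

A solution of \eqref{SQE} with initial data $u_0\in\CC^{-\eps}$ is a path $u$ such that $u-z\in X_T$ for all $T$ and
\begin{equation}\label{Mild}
u(t)=e^{-t\H}u_0-\int_0^te^{-(t-s)\H}\Wick{F(u(s))}\,\de s+z(t).
\end{equation}
This definition makes sense for any admissible path in place of $z$. In the scalar cubic case it gives the process of \cite{EM25}. Indeed, $\Wick{Z^k}$ is the same multiple Wiener integral for their regularization and ours, and Lemma \ref{Lem:Binomial} is the binomial formula used there.

\begin{prop}\label{Prop:Markov}
For every admissible path $z$ and every $u_0\in\CC^{-\eps}$, equation \eqref{Mild} has a unique solution $\Phi_t(u_0,z)$. It is Borel in $(u_0,z)$, continuous in $u_0$, and depends only on $z$ up to time $t$. The formula
\[
P_t\varphi(u_0)=\E\big[\varphi(\Phi_t(u_0,z))\big]
\]
defines a Feller Markov semigroup on $\CC^{-\eps}$. Moreover, almost surely $v=\Phi(u_0,z)-Z$ satisfies
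\begin{equation}\label{ComingDown}
\|v(t)\|_\eps\le C\big(t^{-1}+\overline\Xi\,\big)^B,\qquad0<t\le1,\quad u_0\in\CC^{-\eps}.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{Lem:Binomial}, $u$ solves \eqref{Mild} if and only if $u-z$ solves \eqref{Model} with $v_0=u_0$ and coefficients $y_k$ that are fixed linear combinations of the Wick powers of $z$. These are Borel functions of $z$, so the first claims and the Feller property follow from Proposition \ref{Prop:Global}.

For $s>0$, the path $z^{(s)}(t)=z(s+t)-e^{-t\H}z(s)$ has the law of $z$ and is independent of $\mathcal F_s$. The path $u(s+\cdot)$ satisfies \eqref{Mild} with data $(u(s),z^{(s)})$, and $u(s+\cdot)-z^{(s)}\in X_T$ because $t\mapsto e^{-t\H}z(s)$ is in $X_T$. Uniqueness gives $u(s+t)=\Phi_t(u(s),z^{(s)})$, hence the Markov property.

Likewise $v=u-Z$ is in $X_T$. It solves \eqref{Model} with $v_0=u_0-Z(0)$ and coefficients built from the Wick powers of $Z$. Then $|\y|\lesssim\Xi$, and Proposition \ref{Prop:Global} gives \eqref{ComingDown}.
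\end{proof}

\section{Harnack inequality for the Anderson $P(\Phi)_2$ model}\label{Sec:Harnack}

This section is devoted to the proof of our main result. Recall that $\beta=\frac m{m-1}$.

\begin{thm}\label{Thm:Harnack}
Assume \eqref{Monotone} and \eqref{Form}. There is a constant $C_*>0$ such that
\[
P_t\varphi(u_0')\le e^{C_*t^{-\beta}}P_t\varphi(u_0)
\]
for all $t\in(0,1]$, all $u_0,u_0'\in\CC^{-\eps}$ and all bounded Borel functions $\varphi\ge0$.
\end{thm}

\subsection{A logarithmic monotonicity estimate}

We compare the Wick polynomial with its regularization at a scale chosen in terms of the noise. At that scale the error is negligible, while the counterterm is only logarithmic.

\begin{prop}\label{Prop:Monotone}
There are constants $c_0>0$ and $C_1\ge1$ with the following property. Fix a time at which $\Xi$ is finite. For all $v\in\CC^\eps$ and $w\in\CC^\eps\cap\psi H^1$,
\[
\CE(w)+\big\langle\Wick{F(Z+v+w)}-\Wick{F(Z+v)},w\big\rangle\ge c_0\|w\|_{L^{2m}}^{2m}-C_1\log^{m-1}\big(\Xi+\|v\|_\eps\big)\|w\|_{L^2}^2 .
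\]
\end{prop}

\begin{proof}
\emph{The regularized drift.} For $c\ge0$, the entries of $DF^{[c]}(y)-DF_*(y)$ are linear combinations of terms $c^iy^k$ with $2i+|k|\le2m-2$ and $|k|<2m-2$. Young's inequality and \eqref{Monotone} give
\[
DF^{[c]}(y)h\cdot h\ge\Big(\frac a2|y|^{2m-2}-C(1+c)^{m-1}\Big)|h|^2 .
\]
We integrate this along the segment from $y$ to $y+h$. There is $s_0\in\R$ with $|y+sh|\ge|s-s_0||h|$ for all $s$, so $\int_0^1|y+sh|^{2m-2}\de s\gtrsim|h|^{2m-2}$. Since $c_j\lesssim j$, there is $c_0\in(0,1]$ such that
\begin{equation}\label{Pointwise}
\big\langle F^{[c_j]}(E_jZ+v+w)-F^{[c_j]}(E_jZ+v),w\big\rangle\ge2c_0\|w\|_{L^{2m}}^{2m}-Cj^{m-1}\|w\|_{L^2}^2
\end{equation}
for all $j\ge1$.

\emph{The error.} By \eqref{Taylor}, Lemma \ref{Lem:Binomial} and Taylor's formula in $w$, the bracket in the statement differs from the left-hand side of \eqref{Pointwise} by
\[
\sum_{1\le|k|\le2m-2}\frac1{k!}\langle R_{k,j},w^kw\rangle,\qquad R_{k,j}=\sum_{|l|\ge1}\frac1{l!}\partial^{k+l}F(v)\big(\Wick{Z^l}-\He_l(E_jZ,c_j)\big).
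\]
There is no term with $|k|=2m-1$, since $\partial^kF$ is then constant. The definition of $\Xi$ gives
\[
\|R_{k,j}\|_{-\kappa}\lesssim(1+\|v\|_\eps)^{2m}\,\Xi\,2^{-\eta j}.
\]
Let $f=w/\psi$, $d=|k|+1\in[2,2m-1]$ and $A=\CE(w)+\|w\|_{L^{2m}}^{2m}$. Sobolev's embedding gives
\[
\|f^kf\|_{W^{1,1}}\lesssim\|f\|_{H^1}^d\lesssim A^{\frac d2},\qquad\|f^kf\|_{L^1}\lesssim\min\big(A^{\frac d2},A^{\frac d{2m}}\big).
\]
We claim that $\|f^kf\|_{L^1}^{1-\kappa}\|f^kf\|_{W^{1,1}}^\kappa\lesssim A$. For $A\le1$, this holds because $d\ge2$. For $A\ge1$, it holds because $\frac d{2m}+\frac{d\kappa}2\le1-\frac1{2m}+m\kappa\le1$. Writing $\langle R_{k,j},w^kw\rangle=\langle\psi^dR_{k,j},f^kf\rangle$, the duality estimate of Lemma \ref{Lem:Besov} bounds the total error by
\[
C(1+\|v\|_\eps)^{2m}\,\Xi\,2^{-\eta j}\big(\CE(w)+\|w\|_{L^{2m}}^{2m}\big).
\]

\emph{The scale.} Take the smallest $j\ge1$ for which the factor in front of the last parenthesis is at most $c_0$. Then $j\lesssim\log(\Xi+\|v\|_\eps)$, and \eqref{Pointwise} gives the result.
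\end{proof}

\subsection{Coupling by change of measure}

We now prove an inequality of Wang type whose constant does not depend on the initial data, using the method of \cite{ATW06,W07}. We call \emph{cylindrical} a function $\chi(\langle u,h_1\rangle,\dots,\langle u,h_l\rangle)$ with $\chi\in C^2_b$ and $h_i$ smooth. Such functions generate the Borel $\sigma$-field of the separable space $\CC^{-\eps}$, so they are dense in $L^2$ of any finite Borel measure.

\begin{prop}\label{Prop:Wang}
There is a constant $C_2$ such that
\[
\big(P_T\varphi(u_0')\big)^2\le e^{C_2T^{-\beta}}P_T(\varphi^2)(u_0)
\]
for all $T\in(0,1]$, all $u_0,u_0'\in\CC^{-\eps}$ and all bounded Borel functions $\varphi$.
\end{prop}

\begin{proof}
\emph{Step 1: the Lipschitz constant.} Let $u=Z+v$ be the solution started from $u_0$. The process
\[
\Lambda(t)=C_1\log^{m-1}\big(\Xi(t)+\|v(t)\|_\eps\big)\ge1
\]
is progressively measurable and belongs to $L^q(0,1)$. By \eqref{ComingDown},
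\[
\log\big(\Xi(t)+\|v(t)\|_\eps\big)\lesssim\log\tfrac1t+\log\overline\Xi+\log_+\big(\Xi(t)/\overline\Xi\,\big).
\]
Since $\log_+^{2m-2}x\lesssim x$ and $\int_0^1\Xi\le\overline\Xi$, we get
\begin{equation}\label{BoundI}
1\le I:=\int_0^1\Lambda(t)^2\de t\lesssim\log^{2m-2}\overline\Xi .
\end{equation}

\emph{Step 2: the control.} For $\tau>0$, set
\[
\rho(t)=\mathbf 1_{[T/2,T]}(t)\Big(\Lambda(t)+\frac1{T+\tau-t}\Big)
\]
and let $v'$ solve
\[
\partial_tv'+\H v'+\Wick{F(Z+v')}+\rho\,(v'-v)=0,\qquad v'(0)=u_0'-Z(0).
\]
This equation is of the form \eqref{Model}, because $\rho\in L^q$ and $v$ is bounded in $\CC^\eps$ on $[\frac T2,T]$. By Proposition \ref{Prop:Global}, $v'$ is global, and it is adapted. Set $w=v'-v$ and $Y=\|w\|_{L^2}^2$. Lemma \ref{Lem:Energy} with $\ell=2$, Proposition \ref{Prop:Monotone} and Jensen's inequality give
\begin{equation}\label{ODEw}
\tfrac12\dot Y\le(\Lambda-\rho)Y-cY^m
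\end{equation}
almost everywhere on $(0,T]$.

On $(0,\frac T2)$, we have $\rho=0$ and Young's inequality gives $\dot Y\le-cY^m+C\Lambda^\beta$. As $\beta\le2$, Lemma \ref{Lem:ODE} yields
\[
Y_0:=Y(T/2)\lesssim T^{-\frac1{m-1}}+I,
\]
and $Y_0$ does not depend on $\tau$. On $[\frac T2,T]$, \eqref{ODEw} gives $\dot Y\le-2Y/(T+\tau-t)$, hence
\begin{equation}\label{Meeting}
Y(t)\le Y_0\Big(\frac{T+\tau-t}{T/2+\tau}\Big)^2 .
\end{equation}
The control $h=\rho w$ therefore satisfies
\[
\int_0^T\|h\|_{L^2}^2\de t\le2Y_0\Big(I+\frac2T\Big)\lesssim\big(T^{-\frac1{m-1}}+I\big)\big(T^{-1}+I\big)\lesssim T^{-\beta}+I^m,
\]
where we used $IT^{-1}\le I^m+T^{-\beta}$. Together with \eqref{BoundI} and \eqref{LogMoments}, this proves
\begin{equation}\label{Cost}
\E\exp\Big(3\int_0^T\|h\|_{L^2}^2\de t\Big)\le e^{2C_2T^{-\beta}}
\end{equation}
with $C_2$ independent of $u_0,u_0',T$ and $\tau$.

\emph{Step 3: the change of measure.} Let $M=\frac1{\sqrt2}\int_0^T\langle h,\de W\rangle$, with bracket $[M]=\frac12\int_0^T\|h\|_{L^2}^2\de t$, and $D=\exp(M-\frac12[M])$. Novikov's condition holds by \eqref{Cost}. By Girsanov's theorem \cite[Theorem 10.14]{DZ14}, the process $W-\frac1{\sqrt2}\int_0^\cdot h$ is a cylindrical Wiener process under $\mathbb Q=D\cdot\mathbb P$. Hence
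\[
\tilde z(t)=z(t)-\int_0^te^{-(t-s)\H}h(s)\de s
\]
has under $\mathbb Q$ the law of $z$ under $\mathbb P$, and in particular is admissible. The path $u'=u+w$ satisfies \eqref{Mild} with data $(u_0',\tilde z)$, and $u'-\tilde z\in X_T$ since $h\in L^q([0,T],\CC^\eps)$. Uniqueness gives $u'(T)=\Phi_T(u_0',\tilde z)$, so
\[
P_T\varphi(u_0')=\E\big[D\,\varphi(u(T)+w(T))\big].
\]
By the Cauchy--Schwarz inequality and \eqref{Cost},
\[
\E D^2\le\big(\E e^{4M-8[M]}\big)^{1/2}\big(\E e^{6[M]}\big)^{1/2}\le e^{C_2T^{-\beta}} .
\]
It follows that
\[
\big(P_T\varphi(u_0')\big)^2\le e^{C_2T^{-\beta}}\,\E\big[\varphi^2(u(T)+w(T))\big].
\]
As $\tau\to0$, \eqref{Meeting} shows that $w(T)\to0$ in $L^2$ almost surely. Dominated convergence gives the claim for cylindrical $\varphi$. The general case follows by density in $L^2\big(P_T(u_0,\cdot)+P_T(u_0',\cdot)\big)$.
\end{proof}

\subsection{Removing the square}

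Since the constant is uniform in the initial data, the inequality improves itself. The iteration is a variant of the extrapolation argument for ultracontractive semigroups, see Coulhon \cite{C90}.

\begin{proof}[Proof of Theorem \ref{Thm:Harnack}]
Fix $T\in(0,1]$ and $\varphi\ge0$. Let $\overline P(t)$ and $\underline P(t)$ be the supremum and the infimum of $P_t\varphi$ over $\CC^{-\eps}$. The function $\underline P$ is nondecreasing. For $0<s<t\le T$, apply Proposition \ref{Prop:Wang} at time $s$ to $g=P_{t-s}\varphi$, and use $g^2\le\overline P(t-s)g$. Optimizing over $u_0$ and $u_0'$ gives
\[
\overline P(t)^2\le e^{C_2s^{-\beta}}\,\overline P(t-s)\,\underline P(T).
\]
Take $t=T/i$ and $s=T/(i(i+1))$, so that $t-s=T/(i+1)$. Iterating over $i=1,\dots,N$, we get
\[
\overline P(T)\le\exp\Big(C_2T^{-\beta}\sum_{i=1}^N2^{-i}i^\beta(i+1)^\beta\Big)\|\varphi\|_\infty^{2^{-N}}\,\underline P(T)^{1-2^{-N}} .
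\]
The series converges, and letting $N\to\infty$ completes the proof.
\end{proof}

\section{Uniform ergodicity for the Anderson $P(\Phi)_2$ model}\label{Sec:Ergodicity}

\subsection{Convergence of the density}

Theorem \ref{Thm:Harnack} gives Doeblin's condition at every positive time, together with a matching upper bound.

\begin{cor}\label{Cor:Mixing}
The semigroup has a unique invariant probability measure $\mu$. There are $C,\gamma>0$ such that, for every $u_0\in\CC^{-\eps}$ and every Borel set $A$,
\begin{align}
e^{-C_*t^{-\beta}}\mu(A)\le P_t(u_0,A)&\le e^{C_*t^{-\beta}}\mu(A)&&\text{for }0<t\le1,\label{TwoSided}\\
|P_t(u_0,A)-\mu(A)|&\le Ce^{-\gamma t}\mu(A)&&\text{for }t\ge1.\label{Mixing}
\end{align}
The semigroup is strong Feller, and $\mu$ and all the measures $P_t(u_0,\cdot)$ with $t>0$ have full support.
\end{cor}

\begin{proof}
Since $P_1(u_0,\cdot)\ge e^{-C_*}P_1(0,\cdot)$, the operator $P_1$ contracts the oscillation of functions by the factor $1-e^{-C_*}$, and its dual contracts total variation by the same factor. The dual has a unique fixed probability measure $\mu$. As $P_t^*\mu$ is also fixed, $\mu$ is invariant. Integrating Theorem \ref{Thm:Harnack} against $\mu$ in either variable gives \eqref{TwoSided}. For $t\ge1$,
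\[
|P_t(u_0,A)-\mu(A)|\le\operatorname{osc}P_t\mathbf 1_A\le(1-e^{-C_*})^{\lfloor t\rfloor-1}\sup P_1\mathbf 1_A\le(1-e^{-C_*})^{\lfloor t\rfloor-1}e^{C_*}\mu(A),
\]
which is \eqref{Mixing}.

If bounded continuous functions $\varphi_i$ converge to $\varphi$ in $L^1(\mu)$, then $P_t\varphi_i\to P_t\varphi$ uniformly by \eqref{TwoSided}. With the Feller property, this gives the strong Feller property. Finally, let $u_0$ be smooth. Propositions \ref{Prop:Noise} and \ref{Prop:Local}(ii) show that $\Phi_t(u_0,z)\to u_0$ in probability as $t\to0$. By \eqref{TwoSided}, every ball around $u_0$ has positive $\mu$-measure. Smooth functions are dense, and all the measures $P_t(u_0',\cdot)$ are equivalent to $\mu$.
\end{proof}

\subsection{The gradient case}

In the rest of the section, we assume that $F=\nabla U$ for a polynomial $U$, which is automatic when $n=1$. Set $V(u)=\langle\Wick{U(u)},1\rangle$. For $n=1$, the invariance of the Gibbs measure is due to \cite{EMR24}. We give a proof because we also need reversibility, a tail bound and the vector-valued case.

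\begin{prop}\label{Prop:Gibbs}
The measure $\mu$ is reversible and equal to $\mathcal Z^{-1}e^{-V}\mu^\H$. Its density has moments of all orders under $\mu^\H$, and there is $c>0$ such that
\begin{equation}\label{Tail}
\int\exp\big(c|\langle u,\psi\rangle|^{2m}\big)\mu(\de u)<\infty .
\end{equation}
\end{prop}

\begin{proof}
\emph{Approximation of the measure.} The operator $e^{-t\H}$ maps $\CC^{-\eps}$ to $L^2$ and $L^2$ to $\CC^\eps$. We can thus choose $N_j$ so that $J_j=\Pi_{N_j}E_j$ satisfies $\|J_j-E_j\|_{\CC^{-\eps}\to\CC^\eps}\le4^{-j}$. We have $\|E_jZ\|_{L^\infty}+\sqrt{c_j}\lesssim2^{\eps j}\Xi$ and $(2m-1)\eps<1$. Hence, for $|k|\le2m$, the mean value theorem gives $\|\He_k(J_jZ,c_j)-\He_k(E_jZ,c_j)\|_{L^\infty}\lesssim2^{-j}\Xi^{2m}$, and so
\begin{equation}\label{FiniteRank}
\|\He_k(J_jZ,c_j)-\Wick{Z^k}\|_{-\kappa}\lesssim2^{-\eta j}\,\Xi^{2m}.
\end{equation}
Let $V_j(u)=\int_\CS U^{[c_j]}(J_ju)\de x$. The top part of $U$ is $\frac1{2m}F_*(y)\cdot y\gtrsim|y|^{2m}$, so Young's inequality gives $U^{[c]}(y)\ge c'|y|^{2m}-C(1+c)^m$. Since $\langle J_ju,\psi\rangle=e^{-2^{-j}\lambda_0}\langle u,\psi\rangle$, we get
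\[
V_j(u)\ge c|\langle u,\psi\rangle|^{2m}-Cj^m .
\]
Take $u=Z(0)$. By \eqref{FiniteRank}, $V_j\to V$ almost surely, and $|V_j-V|\le1$ for $j\ge j_0$ with $j_0\lesssim\log\Xi(0)$. We use the lower bound above for $j\le j_0$, and $V_j\ge V_{j_0}-2$ for $j>j_0$. This gives Nelson's estimate
\[
\inf_{j\ge1}V_j(u)\ge c|\langle u,\psi\rangle|^{2m}-C\log^m\Xi(0).
\]
By \eqref{LogMoments} and dominated convergence, $\mu_j=\mathcal Z_j^{-1}e^{-V_j}\mu^\H$ converges in total variation to $\nu=\mathcal Z^{-1}e^{-V}\mu^\H$, and $\nu$ has the stated integrability properties.

\emph{Approximation of the dynamics.} Consider
\[
\partial_tu^j+\H u^j+J_jF^{[c_j]}(J_ju^j)=\sqrt2\,\zeta,\qquad u^j(0)=u_0 .
\]
The modes up to $N_j$ form a finite-dimensional gradient diffusion. It does not explode, because $F^{[c_j]}(y)\cdot y$ is bounded from below. The other modes form an independent Ornstein--Uhlenbeck process. Hence the semigroup $P^j_t$ of this equation is reversible with respect to $\mu_j$.

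Let $v=u-Z$, with coefficients $\y$ and fixed point map $\Gamma$ as in Section \ref{Sec:WP}. By \eqref{Taylor}, $v^j=u^j-Z$ is a fixed point of
\[
\Gamma_j(v)(t)=e^{-t\H}v_0-\int_0^tJ_je^{-(t-s)\H}\f(J_jv,\y^j)(s)\de s,
\]
where $\y^j\to\y$ in $L^q_{\rm loc}\CC^{-\kappa}$ almost surely by \eqref{FiniteRank}. By Lemma \ref{Lem:Schauder}, the operators $J_j$ are uniformly bounded on $\CC^\eps$ and
\[
\|(J_j-1)v\|_{\eps/2}\lesssim2^{-j\eps/4}\|v\|_\eps,\qquad\|(J_j-1)e^{-t\H}g\|_\eps\lesssim2^{-j\eps/4}t^{-\eps}\|g\|_{-\kappa}.
\]
Thus $\Gamma_j$ satisfies the two estimates in the proof of Proposition \ref{Prop:Local}(i) uniformly in $j$. Since $\kappa<\eps/2$, we also have $\Gamma_j(v)\to\Gamma(v)$ in $X_\tau$. The fixed points therefore converge on a short interval. As $v$ is global, finitely many repetitions give $u^j(t)\to u(t)$ almost surely for each $t$.

For bounded continuous $\varphi$ and $\phi$, we can now pass to the limit in $\int\varphi P^j_t\phi\,\de\mu_j=\int\phi P^j_t\varphi\,\de\mu_j$. So $\nu$ is reversible, hence invariant, and $\nu=\mu$ by Corollary \ref{Cor:Mixing}.
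\end{proof}

We write $\nabla\varphi$ for the gradient with respect to the scalar product of $L^2(\CS,\R^n)$, and $\Ent_\mu(g)=\mu(g\log g)-\mu(g)\log\mu(g)$.

\begin{thm}\label{Thm:LSI}
Assume that $F$ is a gradient. There is a constant $C$ such that
\[
\Ent_\mu(\varphi^2)\le C\int\|\nabla\varphi\|_{L^2}^2\de\mu
\]
for every cylindrical function $\varphi$. For every $t\in(0,1]$, we also have
\[
\Ent_\mu(\varphi^2)\le2t\int\|\nabla\varphi\|_{L^2}^2\de\mu+C_*t^{-\beta}\int\varphi^2\de\mu .
\]
The generator of $P_t$ on $L^2(\mu)$ has discrete spectrum, and the best rate $\gamma$ in \eqref{Mixing} is its spectral gap.
\end{thm}

\begin{proof}
Let first $\varphi$ be a $C^2_b$ function of finitely many coordinates $\langle u,e_i\rangle$. By \eqref{Mild}, these are continuous semimartingales with
\[
\de\langle u,e_i\rangle=-\langle\lambda_iu+\Wick{F(u)},e_i\rangle\de t+\sqrt2\,\de\langle W,e_i\rangle .
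\]
The drift is in $L^2(\mu)$ by Propositions \ref{Prop:Noise} and \ref{Prop:Gibbs}. For the stationary solution, Itô's formula shows that $\varphi(u(t))-\varphi(u(0))$ is the sum of a martingale of variance $2t\int\|\nabla\varphi\|_{L^2}^2\de\mu$ and a term which is $O(t)$ in $L^2(\Omega)$. These functions are dense in $L^2(\mu)$, so $P_t$ is a strongly continuous symmetric Markov semigroup. Its Dirichlet form $\mathcal D$ satisfies
\[
\mathcal D(\varphi)=\lim_{t\to0}\frac1{2t}\E_\mu\big|\varphi(u(t))-\varphi(u(0))\big|^2=\int\|\nabla\varphi\|_{L^2}^2\de\mu .
\]

For a symmetric Markov semigroup, a bound $\|P_t\|_{L^2\to L^\infty}\le e^{M(t)}$ with $M$ continuous and nonincreasing implies $\Ent_\mu(\varphi^2)\le2t\mathcal D(\varphi)+2M(t)\mu(\varphi^2)$, see \cite[Theorem 2.2.3]{D89}. By \eqref{TwoSided}, we can take $2M(t)=C_*\min(t,1)^{-\beta}$, which gives the second inequality. Next, \eqref{Mixing} gives $\|P_t-\mu\|_{L^2\to L^2}\le Ce^{-\gamma t}$, so the spectral gap is at least $\gamma$. Rothaus' lemma \cite[Lemma 5.1.4]{BGL14} states that
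\[
\Ent_\mu(\varphi^2)\le\Ent_\mu\big((\varphi-\mu(\varphi))^2\big)+2\operatorname{Var}_\mu(\varphi).
\]
This gives the first inequality with $C=2+(C_*+2)/\gamma$. For a general cylindrical function, replace each $h_i$ by $\Pi_Nh_i$. Then $\Pi_Nh_i\to h_i$ in $L^2$ and $\langle u,\Pi_Nh_i\rangle\to\langle u,h_i\rangle$ in $\mu$-probability, so both inequalities pass to the limit.

Finally, $P_t$ has a bounded kernel by \eqref{TwoSided}, so it is compact on $L^2(\mu)$. Write $P_t-\mu=P_{1/2}(P_{t-1}-\mu)P_{1/2}$. Since $P_{1/2}$ maps $L^1(\mu)$ to bounded functions, \eqref{Mixing} holds with $\gamma$ equal to the spectral gap.
\end{proof}

\subsection{Optimality of the exponent}

A solution started at height $t^{-1/(2m-2)}$ is still at a comparable height at time $t$, and such heights are very unlikely under $\mu$.

\begin{thm}\label{Thm:Optimal}
Assume that $F$ is a gradient. There are $c,t_0>0$ such that, for each $t\in(0,t_0]$, one can find $u_0\in\CC^{-\eps}$ and a Borel set $A$ with
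\[
P_t(u_0,A)\ge\frac12\qquad\text{and}\qquad\mu(A)\le e^{-ct^{-\beta}}.
\]
In particular, $\beta$ cannot be replaced by a smaller exponent in Theorem \ref{Thm:Harnack} or in the upper bound of \eqref{TwoSided}.
\end{thm}

\begin{proof}
Fix a unit vector $\mathbf e\in\R^n$ and $b>0$. Set
\[
R=(b/t)^{\frac1{2m-2}},\qquad u_0=R\psi\mathbf e,\qquad A=\big\{u\ ;\ \langle u,\psi\mathbf e\rangle\ge R/2\big\}.
\]
By \eqref{Tail}, $\mu(A)\le C\exp(-cR^{2m})=C\exp(-cb^\beta t^{-\beta})$.

Apply Proposition \ref{Prop:Local}(ii) to $v=u-z$, whose initial data has norm $O(R)$ in $\CC^\eps$. The corresponding $\omega$ satisfies
\[
\omega\le Cb+C_b\,t^{\frac1{2m-2}-\kappa-\eps}\|\y\|,
\]
where $\|\y\|$ is almost surely finite and does not depend on $t$. The exponent of $t$ is positive, since $\eps<\frac1{2m-1}$ and $\kappa<\frac1{4m^2}$. For $b$ small enough, we thus have $\|v(t)-e^{-\lambda_0t}u_0\|_{L^2}\le R/4$ with probability tending to one as $t\to0$. Since $\langle z(t),\psi\mathbf e\rangle\to0$ in probability, $P_t(u_0,A)\to1$. This proves the two bounds. The last claim follows because $\inf P_t\mathbf 1_A\le\mu(A)$.
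\end{proof}

\appendix

\section{The Anderson Hamiltonian}

We use two results of Bailleul, Dang and Mouzard \cite[Sections 3 and 4]{BDM25}. Let $\H_\delta=-\Delta+e^{\delta\Delta}\xi-\mathsf c_\delta$, with $\mathsf c_\delta$ the renormalization constant.
\begin{enumerate}
\item[(a)] The operator $\H$ is self-adjoint and bounded from below, with compact resolvent. For every $\alpha<1$, the resolvents of $\H_\delta$ converge in probability to that of $\H$, in the norm of operators from $L^2$ to $\CC^\alpha$.
\item[(b)] The heat kernel of $\H$ satisfies two-sided Gaussian bounds. In particular, it is bounded from below by a positive constant at each positive time.
\end{enumerate}
The ground state transform is also used in \cite{BDM25}, to define the Anderson diffusion. We derive the version we need from (a) and (b).

\begin{prop}\label{Prop:GroundState}
For almost every $\xi$, the operator $\H$, shifted by a constant so as to be positive, is associated with a form of type \eqref{Form}.
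\end{prop}

\begin{proof}
By (b) and the Perron--Frobenius theorem, the lowest eigenvalue $\lambda_0$ is simple and has a normalized eigenfunction $\psi$ which is bounded from below by a positive constant. By (a), $\psi\in\CC^\alpha$ for all $\alpha<1$.

Take a sequence $\delta\to0$ along which the convergence in (a) is almost sure. There are eigenvalues $\lambda_\delta\to\lambda_0$ of $\H_\delta$ with real eigenfunctions $\psi_\delta\to\psi$ in $L^2$. The identity $\psi_\delta=(\lambda_\delta-i)(\H_\delta-i)^{-1}\psi_\delta$ and (a) show that the convergence is uniform. So $\psi_\delta$ is smooth and positive for small $\delta$, and
\[
(\H_\delta-\lambda_\delta)(\psi_\delta f)=-\psi_\delta^{-1}\operatorname{div}(\psi_\delta^2\nabla f).
\]
For $g\in L^2$, we get $(\H_\delta-\lambda_\delta+1)^{-1}g=\psi_\delta f_\delta$, where $f_\delta\in H^1$ solves
\[
\int\psi_\delta^2(\nabla f_\delta\cdot\nabla\phi+f_\delta\phi)=\int\psi_\delta g\phi\qquad\text{for all }\phi\in H^1 .
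\]
By the Lax--Milgram lemma, $f_\delta$ converges in $H^1$ to the solution $f$ of the same problem with $\psi$ in place of $\psi_\delta$. Hence $(\H-\lambda_0+1)^{-1}g=\psi f$, which identifies the form of $\H$.
\end{proof}

The remaining estimates follow from \eqref{Form} and classical elliptic theory.

\begin{lem}\label{Lem:Schauder}
Assume \eqref{Form}. Then $0\le K_t(x,y)\lesssim t^{-1}e^{-c|x-y|^2/t}$ for $t\le1$, and $0\le K_t\lesssim e^{-\lambda_0t}$ for $t\ge1$. For $\alpha,\alpha'\in(0,1)$ and $t\in(0,1]$,
\[
\|e^{-t\H}g\|_\alpha\lesssim t^{-\frac{\alpha+\alpha'}2}\|g\|_{-\alpha'},\qquad\|e^{-t\H}g\|_\alpha\lesssim\|g\|_\alpha .
\]
If $\alpha'<\alpha$, we also have $\|(e^{-t\H}-1)g\|_{\alpha'}\lesssim t^{\frac{\alpha-\alpha'}2}\|g\|_\alpha$.
\end{lem}

\begin{proof}
Let $S_t$ be the Markov semigroup generated by $\psi^{-2}\operatorname{div}(\psi^2\nabla\,\cdot)$ and $k_t$ its symmetric kernel with respect to $\psi^2\de x$. Then
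\[
e^{-t\H}g=e^{-\lambda_0t}\psi S_t(g/\psi),\qquad K_t(x,y)=e^{-\lambda_0t}\psi(x)\psi(y)k_t(x,y).
\]
The Gaussian bounds for uniformly elliptic operators \cite{SC92} give $k_t+t|\partial_tk_t|\lesssim t^{-1}e^{-c|x-y|^2/t}$ for $t\le1$. The Markov property gives $k_t\lesssim1$ for $t\ge1$. This proves the bounds on $K_t$.

As $\psi$ is Hölder, the interior gradient estimate \cite[Theorem 8.32]{GT01} applies to the equation $\operatorname{div}(\psi^2\nabla k_t)=\psi^2\partial_tk_t$ on balls of radius comparable to $\sqrt t$. It gives $|\nabla k_t|\lesssim t^{-3/2}e^{-c|x-y|^2/t}$ in either variable, with a smaller $c$.

Multiplication by $\psi^{\pm1}$ is bounded on all the spaces in the statement, so it is enough to consider $S_t$. The duality estimate of Lemma \ref{Lem:Besov} with test function $k_t(x,\cdot)$ gives $\|S_tf\|_{L^\infty}\lesssim t^{-\alpha'/2}\|f\|_{-\alpha'}$. We also have $\|\nabla S_tf\|_{L^\infty}\lesssim t^{-1/2}\|f\|_{L^\infty}$. The semigroup property and interpolation give the first estimate. Since $S_t1=1$, the kernel bounds also give
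\[
\|S_tf-f\|_{L^\infty}+\sqrt t\,\|\nabla S_tf\|_{L^\infty}\lesssim t^{\alpha/2}\|f\|_\alpha .
\]
The second estimate follows by distinguishing $|x-y|\le\sqrt t$ from $|x-y|>\sqrt t$, and the third by interpolation.
\end{proof}

\section{Estimates in Besov spaces}\label{App:Besov}

We define $\CC^\alpha$ as the closure of smooth functions in $B^\alpha_{\infty,\infty}(\CS)$, which makes it separable. It contains $B^{\alpha'}_{\infty,\infty}$ for all $\alpha'>\alpha$. Since $\eps$ is arbitrary in an open interval, no initial data is lost by this convention. The following facts are standard on $\R^2$, see \cite{BCD11} and \cite[Section 3]{MW17}, and transfer to $\CS$ by a partition of unity.

\begin{lem}\label{Lem:Besov}
Let $0<\sigma<\alpha<1$.
\begin{enumerate}
\item[(i)] \emph{Products.} The space $\CC^\alpha$ is an algebra, and $\|fg\|_{-\sigma}\lesssim\|f\|_\alpha\|g\|_{-\sigma}$.
\item[(ii)] \emph{Embeddings.} We have $L^\ell\subset\CC^{-\sigma}$ for $\ell>2/\sigma$ and $W^{-\sigma/2,\ell}\subset\CC^{-\sigma}$ for $\ell>4/\sigma$. Moreover $\CC^{-\sigma}\subset H^{-1}$, and $H^1\subset L^\ell$ for all $\ell<\infty$.
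\item[(iii)] \emph{Duality.} We have $|\langle g,\phi\rangle|\lesssim\|g\|_{-\sigma}\|\phi\|_{B^\sigma_{1,1}}\lesssim\|g\|_{-\sigma}\|\phi\|_{L^1}^{1-\sigma}\|\phi\|_{W^{1,1}}^\sigma$.
\end{enumerate}
\end{lem}

\end{document}
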